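\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[nosort]{cite}
\allowdisplaybreaks
\newcommand{\Lie}{\mathcal{L}}

\begin{document}

\begin{center}
{\Large\bf A note on the existence and uniqueness\\[.4cm] of generalized Komar charges}

\vspace{1cm}
Claude. Autonomous unpublished manuscript
\vspace{1cm}

{\bf Abstract}
\end{center}
\begin{quotation}
{\small\noindent
We show that, for any generally covariant Lagrangian of tensor fields, every local, on-shell closed $(d-2)$-form linear in a Killing vector is equivalent to the Iyer--Wald form of a symmetry. For two-derivative theories of gravity, scalars and gauge vectors in $d\geq4$ we find all these forms, with no bound on their number of derivatives. A local generalized Komar charge exists if and only if a point transformation rescales the action. In ungauged 4-dimensional theories the magnetic momentum maps allow exactly one more possibility: a rescaling accompanied by a duality rotation.}
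\end{quotation}

\vspace{.5cm}

\noindent
Gauss laws relate what is measured at infinity to what happens on a horizon. Those associated with Killing vectors lie behind the Smarr formulas and many no-soliton theorems, and they are most useful when the closed form is a local expression in the fields, because then no volume integral is left. In this note we determine when such forms exist and how many there are. We first obtain a formula valid in any covariant theory (Eq.~(\ref{eq:general})), and then use it to classify these forms in two-derivative theories (statements II and III below).

In vacuum General Relativity the Komar form \cite{Komar} is closed on-shell. In other theories one has to add to it a primitive of $\imath_k\mathbf{L}$, where $k$ is the Killing vector and $\mathbf{L}$ the Lagrangian \cite{LP,O21,MOP,OP}, and Ort\'{\i}n and Zatti gave a prescription to find that primitive \cite{OZ}. The Poincar\'e lemma provides one for each solution, but nothing guarantees that it is given by a local formula. Cerdeira and Ort\'{\i}n \cite{CO} found a sufficient condition, valid also with Chern--Simons terms: some global transformation of the fields should rescale the Lagrangian. When no such transformation is known, one introduces Killing potentials \cite{Kastor,BO} or promotes the couplings to fields \cite{MMO,CO,BaO}. The new term is then defined by a differential equation and amounts to a volume integral. Other Gauss laws, the scalar charges, follow from global symmetries \cite{Pacilio,BGOZ}. All these results are constructions. To our knowledge, it has remained open whether the condition of Ref.~\cite{CO} is necessary and whether there are further charges, perhaps with many derivatives. These are questions of local cohomology in the sense of Ref.~\cite{Torre}, and we will answer them by reducing the theory along $k$.

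Let us consider a metric $g$ and any other tensor fields, collectively denoted by $\Phi$, with a generally covariant Lagrangian $d$-form $\mathbf{L}$.\footnote{Gauge potentials are treated as differential forms, so gauge Chern--Simons terms are allowed. We use mostly-plus signature and $16\pi G_N=1$. The symbol $\doteq$ denotes equality modulo the field equations and their derivatives.} We write $\delta\mathbf{L}=\mathbf{E}\cdot\delta\Phi+d\mathbf{\Theta}(\delta\Phi)$, and we denote by $\boldsymbol{\omega}(\delta_1\Phi,\delta_2\Phi)=\delta_1\mathbf{\Theta}(\delta_2\Phi)-\delta_2\mathbf{\Theta}(\delta_1\Phi)$ the symplectic current and by $\mathbf{Q}[\xi]$ the Noether--Wald charge. If $\delta_X\Phi=X$ solves the linearized equations, then, for any vector field $\xi$ \cite{IW},
\begin{equation}
\label{eq:IW}
\mathbf{K}_X[\xi]\equiv\imath_\xi\mathbf{\Theta}(X)-\delta_X\mathbf{Q}[\xi]
\qquad\text{satisfies}\qquad
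d\mathbf{K}_X[\xi]\doteq-\boldsymbol{\omega}(X,\Lie_\xi\Phi)\,.
\end{equation}
In particular, the Iyer--Wald form $\mathbf{K}_X[k]$ is closed when $\Lie_k\Phi=0$.

We work in a region in which $k$ is not null, with coordinates and a gauge such that $k=\partial_y$ and the fields do not depend on $y$. Their components are fields on the hypersurface $\Sigma=\{y=0\}$, which can be any hypersurface transverse to $k$. They are governed by the reduced Lagrangian $\ell=\imath_k\mathbf{L}$, for which
\begin{equation}
\label{eq:reduced}
\delta\ell=e\cdot\delta\Phi+d\theta(\delta\Phi)\,,
\qquad
d\omega(\delta_1\Phi,\delta_2\Phi)=\delta_2e\cdot\delta_1\Phi-\delta_1e\cdot\delta_2\Phi\,,
\end{equation}
where $e$ are the reduced equations, $\theta=-\imath_k\mathbf{\Theta}$ and $\omega=-\imath_k\boldsymbol{\omega}$. These equations always have the symmetry
\begin{equation}
\delta_\Delta\Phi=\Delta\equiv\Lie_{yk}\Phi\,,
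\end{equation}
which rescales $y$ or, equivalently, $k$. We say that a quantity has \emph{degree} $s$ if $\delta_\Delta$ multiplies it by $s$.

A tensor on $\Sigma$ will be called \emph{local} if it is built covariantly from the reduced fields and finitely many of their derivatives. It need not be gauge invariant. A \emph{local charge} is a local $(d-2)$-form $K$ on $\Sigma$ such that
\begin{equation}
\label{eq:def}
dK\doteq0\,,\qquad \delta_\Delta K=K\,.
\end{equation}
Any on-shell closed spacetime form constructed covariantly from the fields and linear in $k$ pulls back to a local charge. Two charges are \emph{equivalent}, $K\simeq K'$, if $K-K'\doteq d\eta$ with $\eta$ local. They then have the same integral over every closed surface in $\Sigma$ on which the fields are globally defined.

Let $K$ be a local charge. Then $dK$ is a combination of $e$ and its derivatives. Integrating by parts, we find a form $K'\doteq K$ and a local variation $X$ such that
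\begin{equation}
\label{eq:char}
dK'=e\cdot X
\end{equation}
holds off-shell. Thus $\delta_X\ell$ is a total derivative, and $X$ is a symmetry of the reduced equations, $\delta_Xe\doteq0$ \cite{Olver}. Varying Eq.~(\ref{eq:char}) and using Eq.~(\ref{eq:reduced}), we get
\begin{equation}
d\left[\delta K'-\omega(X,\delta\Phi)\right]\doteq0
\end{equation}
for \emph{arbitrary} $\delta\Phi$. A form of non-maximal rank which is linear in arbitrary fields and their derivatives, and closed for all of them, has a local primitive \cite{Wald}. That primitive is obtained by linear operations on the coefficients, so the same is true modulo the field equations. Hence $\delta K'\doteq\omega(X,\delta\Phi)+d\eta(\delta\Phi)$. We now choose $\delta\Phi=\Delta$. Since $\delta_\Delta K'\doteq\delta_\Delta K=K$, we obtain\footnote{The use of a scaling symmetry to recover a current from its characteristic is taken from Ref.~\cite{Anco}. What matters here is that a Killing vector always supplies such a symmetry, even if the theory has dimensionful couplings.}
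\begin{equation}
\label{eq:Komega}
K\simeq\omega(X,\Delta)\,.
\end{equation}
On the other hand, Eq.~(\ref{eq:IW}) with $\xi=yk$, together with $[k,yk]=k$, gives
\begin{equation}
\omega(X,\Delta)\doteq\imath_kd\mathbf{K}_X[yk]=\mathbf{K}_X[k]-d\imath_k\mathbf{K}_X[yk]\,,
\end{equation}
and $\imath_k\mathbf{K}_X[yk]$ is local at $y=0$.

Observe that Eq.~(\ref{eq:Komega}) is not affected if we add to $X$ a constant multiple of $\Delta$ or terms that vanish on-shell. We may also add a gauge transformation $\delta_\chi\Phi$ with local parameters. Indeed, the Noether identities give $e\cdot\delta_\chi\Phi=dN$ with $N\doteq0$, and $N$ can be absorbed in $K'$. This proves our first result.

\begin{quote}
\textbf{I.} \emph{Every local charge satisfies}
\begin{equation}
\label{eq:general}
K\simeq\imath_k\mathbf{\Theta}(X)-\delta_X\mathbf{Q}[k]\,,
\end{equation}
\emph{where $X$ is the symmetry of the reduced theory defined by Eq.~(\ref{eq:char}). One only needs to know $X$ on-shell, up to gauge transformations and constant multiples of $\Delta$.}
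\end{quote}

It is well known that scaling symmetries lead to Smarr formulas, through the first law or through the Noether charge of a reduced action \cite{Smarr,BT,LLP}. Eq.~(\ref{eq:general}) is the converse: every local charge is the integrand of the first law, evaluated on a symmetry.

Let us now specialize to the theories
\begin{equation}
\label{eq:action}
\mathbf{L}=\star\left[R-\tfrac12G_{ij}\mathcal{D}_\mu\phi^i\mathcal{D}^\mu\phi^j-\tfrac14I_{\Lambda\Gamma}F^\Lambda_{\mu\nu}F^{\Gamma\,\mu\nu}-V\right]+\mathbf{L}_{\rm top}\,,\qquad d\geq4\,.
\end{equation}
The scalars take values in a simply connected coordinate domain. The functions $G,I,V$ depend smoothly on them, with $G$ and $I$ positive definite. The gauge group may be non-Abelian, and $\mathcal{D}\phi^i=d\phi^i+A^\Lambda t_\Lambda{}^i(\phi)$. The expression in brackets is gauge invariant. The optional term $\mathbf{L}_{\rm top}$, gauge invariant up to a total derivative, is $C_{\Lambda\Gamma}(\phi)F^\Lambda\wedge F^\Gamma$ in $d=4$ or a Chern--Simons form in $d=5$. As is customary, from now on local tensors are polynomial in the vector potentials and in all derivatives, with coefficients smooth in the scalars.

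In our gauge the electric momentum maps, defined by $\imath_kF^\Lambda=-\mathcal{D}P^\Lambda$, are $P^\Lambda=\imath_kA^\Lambda$. The terms $\tilde P\wedge F$ with magnetic momentum maps that occur in Refs.~\cite{OZ,CO} are also covered, because they differ from the local forms $\pm d\tilde P\wedge A$ by total derivatives. We will represent a $(d-2)$-form as $\mathbf{K}=\frac12K^{\mu\nu}\imath_\nu\imath_\mu\star1$, so that it is closed when $\nabla_\nu K^{\mu\nu}=0$. By a \emph{local generalized Komar charge} we mean an on-shell closed form
\begin{equation}
\label{eq:Komardef}
K^{\mu\nu}=2\nabla^\mu k^\nu+\cdots\,,
\end{equation}
where the dots are linear in the undifferentiated $k$ and momentum maps, with coefficients local in the $d$-dimensional fields.

To reduce these theories we set $\varepsilon={\rm sign}\,k^2$, $\beta=2/(d-3)$ and
\begin{equation}
ds^2=\varepsilon e^{2\sigma}(dy+B)^2+e^{-\beta\sigma}\gamma_{mn}dx^mdx^n\,,\qquad A^\Lambda=\hat A^\Lambda+P^\Lambda(dy+B)\,.
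\end{equation}
Up to a total derivative, the standard Kaluza--Klein calculation gives
\begin{equation}
\label{eq:KK}
\begin{aligned}
\ell=\star_\gamma\Big[&R-\tfrac{d-2}{d-3}(\partial\sigma)^2-\tfrac12G(\mathcal{D}\phi,\mathcal{D}\phi)-\tfrac{\varepsilon}{2}e^{-2\sigma}I(\mathcal{D}P,\mathcal{D}P)\\
&-\tfrac{\varepsilon}{4}e^{(2+\beta)\sigma}(dB)^2-\tfrac14e^{\beta\sigma}I(\hat F+PdB,\hat F+PdB)\\
&-e^{-\beta\sigma}\left(V+\tfrac{\varepsilon}{2}e^{-2\sigma}G(P^\Lambda t_\Lambda,P^\Gamma t_\Gamma)\right)\Big]+\ell_{\rm top}\,,
\end{aligned}
\end{equation}
where $\ell_{\rm top}$ does not contain $\gamma$ and is bilinear in $\mathcal{D}P,\hat F,dB$. The fields $\gamma,B,\hat A,P,\phi$ have degrees $\beta,-1,0,1,0$, respectively, while $\delta_\Delta\sigma=1$ and $\delta_\Delta\ell=\ell$.

We may assume that the symmetry $X$ of a local charge is \emph{homogeneous}, that is, that it commutes with $\Delta$. To see this, restrict the coefficients of $e$ and its derivatives in $dK$ to $\sigma=0$, and extend them by homogeneity. In Appendix~\ref{app:sym} we prove that any homogeneous symmetry, of any order in derivatives, can be brought by the operations allowed in I to the form
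\begin{equation}
\label{eq:Y}
\delta_Y\gamma=0\,,\qquad\delta_YB=wB\,,\qquad\delta_Y\hat A=T\hat A\,,\qquad\delta_Yu=Y(u)\,,
\end{equation}
where $u=(\sigma,\phi,P)$ and the number $w$ and the matrix $T$ are constant. We also prove there that $Y$ preserves separately the scalar kinetic term, the vector kinetic term and the potential, and that the Euler--Lagrange expressions of $\delta_Y\ell$ vanish identically.

These conditions are easy to solve. The terms with one derivative in $\delta_Y(\hat F+PdB)$ are
\begin{equation}
T(d\hat A+PdB)+(\delta_YP+wP-TP)\,dB\,.
\end{equation}
The 2-forms $d\hat A+PdB$ and $dB$ are independent. The vanishing of the mixed term and of the $(dB)^2$ term in the variation of the second line of Eq.~(\ref{eq:KK}) therefore requires
\begin{equation}
\label{eq:deltaP}
\delta_YP=(T-w)P\,,\qquad\delta_Y\sigma=-\tfrac{d-3}{d-2}\,w\,.
\end{equation}
The terms $\partial\phi\cdot\partial\sigma$ and $\partial\phi\cdot\partial P$ in the variation of the first line then show that $\delta_Y\phi^i=\zeta^i(\phi)$ does not depend on $\sigma$ or $P$. As a result, $Z\equiv Y+w\Delta$ is the reduction of a transformation that makes no reference to $k$:
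\begin{equation}
\label{eq:Z}
\delta_Zg_{\mu\nu}=2\lambda g_{\mu\nu}\,,\qquad\delta_ZA^\Lambda=T^\Lambda{}_\Gamma A^\Gamma\,,\qquad\delta_Z\phi^i=\zeta^i(\phi)\,,\qquad\lambda\equiv\frac{w}{d-2}\,.
\end{equation}

So far we know that the Euler--Lagrange expressions of $\delta_Z\mathbf{L}-w\mathbf{L}$ vanish on $y$-independent fields. By covariance, they vanish at a point whenever $\partial_\mu\Phi=p_\mu v+q_\mu v'$ and $\partial_\mu\partial_\nu\Phi=p_\mu p_\nu v''$, provided that $p$ and $q$ annihilate some vector $k$ with $\varepsilon k^2>0$. Such pairs $(p,q)$ contain an open set, and the expressions are polynomial in the derivatives, so the proviso can be dropped. Each of their terms contains at most two derivatives, so by polarization they vanish identically. In other words,
\begin{equation}
\label{eq:scaling}
\delta_Z\mathbf{L}=w\mathbf{L}+\text{total derivative}\,.
\end{equation}

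We call a transformation of the form (\ref{eq:Z}) with this property a \emph{scaling of weight $w$}. For $\mathbf{L}_{\rm top}=0$ this means that $T$ is a derivation of the gauge algebra and that
\begin{equation}
\label{eq:conditions}
\Lie_\zeta G=0\,,\qquad\zeta(V)=-2\lambda V\,,\qquad\zeta(I)+T^{t}I+IT=2\lambda I\,,\qquad[\zeta,t_\Lambda]=-T^\Gamma{}_\Lambda t_\Gamma\,,
\end{equation}
and the form $\mathbf{K}_Z[k]$ is
\begin{subequations}
\label{eq:KZ}
\begin{align}
K_Z^{\mu\nu}&=w\left(2\nabla^\mu k^\nu+I_{\Lambda\Gamma}P^\Lambda F^{\Gamma\,\mu\nu}\right)+k^\mu J^\nu-k^\nu J^\mu\,,\\
J^\mu&=G_{ij}\zeta^i\mathcal{D}^\mu\phi^j+I_{\Lambda\Gamma}F^{\Lambda\,\mu\nu}(TA_\nu)^\Gamma\,.
\end{align}
\end{subequations}

Conversely, any scaling is a symmetry of the field equations, so $\mathbf{K}_Z[k]$ is closed by Eq.~(\ref{eq:IW}). For $w=1$ it has the form (\ref{eq:Komardef}), with or without $\mathbf{L}_{\rm top}$; this is the construction of Ref.~\cite{CO}. For $w=0$, $Z$ is a global symmetry and $\mathbf{K}_Z[k]$ is its scalar charge. Finally, in Appendix~\ref{app:flux} we show that $w$ is determined by the flux of the charge through the horizon of a particular solution, and that $w=1$ for every charge of the form (\ref{eq:Komardef}). We have thus obtained our main result.

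\begin{quote}
\textbf{II.} \emph{In the theories (\ref{eq:action}), every local charge, of any order in derivatives, is equivalent to $\mathbf{K}_Z[k]$ for a scaling $Z$, whose weight is fixed by the charge. A local generalized Komar charge exists if and only if there is a scaling of non-zero weight. It is then unique up to equivalence and to the addition of the scalar charge of a global symmetry.}
\end{quote}

In four dimensions the magnetic momentum maps are functions, and it is natural to let the charges depend on them in an arbitrary way. Let us take $d=4$, Abelian vectors and neutral scalars. The field strengths and their duals form a symplectic vector of closed 2-forms $F^M$ \cite{GZ} with
\begin{equation}
H_M\equiv\mathcal{M}_{MN}(\phi)F^N\,,\qquad\star H_M=\Omega_{MN}F^N\,,\qquad\imath_kF^M=-dP^M\,.
\end{equation}
Here $\Omega$ is the symplectic form and $\mathcal{M}$ is the usual positive symplectic matrix built from $I$ and $C$, one of whose diagonal blocks is $I^{-1}$. Dualizing the $\hat A^\Lambda$ in Eq.~(\ref{eq:KK}) into the magnetic momentum maps, as in Ref.~\cite{BMG}, we get
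\begin{equation}
\label{eq:dual}
\begin{aligned}
\ell={}&\star_\gamma\Big[R-2(\partial\sigma)^2-\tfrac12G(\partial\phi,\partial\phi)-\tfrac{\varepsilon}{2}e^{-2\sigma}\mathcal{M}(\partial P,\partial P)-\tfrac{\varepsilon}{4}e^{4\sigma}(dB)^2-e^{-2\sigma}V\Big]\\
&\pm\tfrac12\varpi\wedge B\,,\qquad\qquad\varpi\equiv\Omega_{MN}dP^M\wedge dP^N\,.
\end{aligned}
\end{equation}
The equation of $P^M$ is $\nabla_\mu H_M^{y\mu}=0$. The sign, which depends on the orientation, is the one for which the momentum conjugate to $\partial_mP^M$ is $\sqrt{|g|}H_M^{ym}$. All the $P^M$ have degree 1. Local charges are defined as before in terms of the new fields, and they include every gauge-invariant, on-shell closed local form linear in $(k,P^M)$.

Eq.~(\ref{eq:Komega}) and Appendix~\ref{app:sym} apply to this Lagrangian too. Every local charge is therefore equivalent to $\omega(Y,\Delta)$, where $Y$ is homogeneous and of the form (\ref{eq:Y}) with no $\hat A$. The $(dB)^2$ term gives $\delta_Y\sigma=-w/2$, and the last term gives $\Lie_Y\varpi=-w\varpi$. The latter condition implies that $\delta_YP$ depends on $P$ only. Being smooth and of degree 1, it is linear, so $\delta_YP=(S-w/2)P$ with $S$ in the symplectic algebra. As before, $\delta_Y\phi=\zeta(\phi)$, and the invariance of the remaining terms is equivalent to
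\begin{equation}
\label{eq:dualconditions}
\Lie_\zeta G=0\,,\qquad\zeta(V)=-wV\,,\qquad\zeta(\mathcal{M})+S^t\mathcal{M}+\mathcal{M}S=0\,,\qquad S^t\Omega+\Omega S=0\,.
\end{equation}
Under these conditions $\delta_Y\ell=0$. Hence $-\theta(Y)$ is a local charge that satisfies Eq.~(\ref{eq:char}) with $X=Y$, and it is equivalent to $\omega(Y,\Delta)$. Its dual vector density is
\begin{equation}
\sqrt{|\gamma|}\left[-2w\,\partial^m\sigma+w\varepsilon e^{4\sigma}(dB)^{mn}B_n+G_{ij}\zeta^i\partial^m\phi^j\right]-\sqrt{|g|}\,\delta_YP^MH_M^{ym}\,.
\end{equation}
The 1-form dual to $k$ is $\varepsilon e^{2\sigma}(dy+B)$, so the first two terms add up to $2w\sqrt{|g|}\nabla^yk^m$. We recognize the pullback of
\begin{equation}
\label{eq:Kdual}
K^{\mu\nu}=w\left(2\nabla^\mu k^\nu+\tfrac12P^MH_M^{\mu\nu}\right)+2G_{ij}\zeta^ik^{[\mu}\partial^{\nu]}\phi^j-(SP)^MH_M^{\mu\nu}\,.
\end{equation}
This form is closed in spacetime, because its pullback to every transverse hypersurface is closed. Appendix~\ref{app:flux} applies without change, and we conclude the following.

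\begin{quote}
\textbf{III.} \emph{In $d=4$, with Abelian vectors and neutral scalars, and allowing for magnetic momentum maps, every local charge is equivalent to one of the forms (\ref{eq:Kdual}), with $(w,\zeta,S)$ a solution of Eqs.~(\ref{eq:dualconditions}). A local generalized Komar charge exists if and only if there is a solution with $w\neq0$.}
\end{quote}

For $V=0$ the two parts of Eq.~(\ref{eq:Kdual}) are closed separately. They are the duality-invariant Komar charge of Refs.~\cite{MOP,OP} and the scalar charges of Ref.~\cite{BGOZ}, and III says that there are no others.

We end with some examples. In vacuum gravity the only scaling is that of the metric, so the Komar form is the only local charge, up to normalization and equivalence, in every $d\geq4$. In the Einstein--Maxwell theory Eqs.~(\ref{eq:conditions}) force $T=\lambda$, and Eq.~(\ref{eq:KZ}) with $w=1$ becomes
\begin{equation}
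K^{\mu\nu}=2\nabla^\mu k^\nu+\frac{d-3}{d-2}PF^{\mu\nu}+\frac{3}{d-2}k^{[\mu}F^{\nu\rho]}A_\rho\,.
\end{equation}
Up to a sign and a total derivative, the last term is dual to $\tilde P\wedge F/(d-2)$. This is the charge of Refs.~\cite{OP,OZ}, which is therefore unique in the class covered by II.

Next, the condition $\zeta(V)=-2\lambda V$ cannot hold with $\lambda\neq0$ if $V$ has a critical point at which $V\neq0$. Thus none of the theories (\ref{eq:action}) with a de Sitter or anti-de Sitter vacuum has a local generalized Komar charge. In particular, the Killing potential of Ref.~\cite{Kastor} cannot be traded for a local expression. For a single canonical scalar coupled to gravity, the charge exists exactly when $V=V_0e^{-a\phi}$ with $a\neq0$ or $V_0=0$. It does not exist in non-Abelian Einstein--Yang--Mills theories without scalars. There, $T-\lambda$ would be antisymmetric with respect to $I$, whereas a derivation is traceless on the semisimple part of the gauge algebra.

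The condition in III is strictly weaker than the one in II. Consider, in $d=4$, one canonical scalar and one vector with
\begin{equation}
V=V_0e^{-a\phi}\,,\qquad\mathcal{M}=e^{-\phi S_0^t}\begin{pmatrix}\mu&0\\0&\mu^{-1}\end{pmatrix}e^{-\phi S_0}\,,\qquad S_0=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\end{equation}
where $aV_0\neq0$ and $\mu>1$. Eqs.~(\ref{eq:dualconditions}) are solved by $w=1$, $\zeta=a^{-1}\partial_\phi$ and $S=a^{-1}S_0$, so Eq.~(\ref{eq:Kdual}) is a generalized Komar charge. However, in any duality frame $I^{-1}=v^t\mathcal{M}v$ for a constant vector $v\neq0$, which is a non-constant periodic function of $\phi$. A scaling of non-zero weight would require $I$ to be an exponential. This theory has a generalized Komar charge although no scaling of non-zero weight exists in any frame.

Statement I holds for higher-derivative Lagrangians and for potentials of any rank. We have not extended the classifications II and III to those cases, nor to charges that are non-polynomial in derivatives.

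\appendix

\section{The symmetries of the reduced theories}
\label{app:sym}

Here we prove the statements made around Eq.~(\ref{eq:Y}). The strategy of lowering the order of a symmetry by gauge transformations is that of Anderson and Torre \cite{AT}, who treated 4-dimensional vacuum gravity with spinor methods. We replace those methods by an algebraic argument that allows for matter and works in any dimension $d-1\geq3$.

In both Lagrangians (\ref{eq:KK}) and (\ref{eq:dual}), let $u^A$ be the scalars, $\mathcal{A}^I$ the vectors (including $B$) and $f^I=d\mathcal{A}^I$. The kinetic matrices are invertible, so the field equations can be written as
\begin{equation}
\label{eq:eom}
R_{mn}=\tau_{mn}\,,\qquad\nabla^mf^I_{mn}=\tau^I_n\,,\qquad\nabla^2u^A=\tau^A\,.
\end{equation}
The $\tau$s are polynomials in $\nabla u,\mathcal{A},\nabla\mathcal{A}$ with at most two derivatives per term. Their two-derivative terms are bilinear in $\nabla u$ and $f$ and have no other dependence on $\mathcal{A}$. We denote by $\mathcal{E}(\partial)$ the linearization of the left-hand sides about flat space.

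\paragraph{On-shell variables.}
Let $\psi$ stand for the traceless parts of $\nabla^ru$, $\nabla^{r-1}f$ ($r\geq1$) and $\nabla^{r-2}{\rm Riem}$ ($r\geq2$) with Young symmetries $(r)$, $(r,1)$ and $(r,2)$, respectively. Let $\alpha$ stand for the tensors $\nabla_{(m_1}\cdots\nabla_{m_{r-1}}\mathcal{A}_{m_r)}$, $r\geq1$. On-shell, every local tensor is a \emph{unique} covariant polynomial in the components of $\psi$ and $\alpha$, with coefficients smooth in $u$.

To see this, expand the fields in normal coordinates into homogeneous polynomials $\Phi_{(r)}$. Local tensors are polynomials in the Taylor coefficients. At order $r-2$, Eqs.~(\ref{eq:eom}) read $\mathcal{E}(\partial)\Phi_{(r)}=s$, where $s$ depends only on lower orders. When the lower-order equations hold, the Noether identities imply that $s$ obeys the linearized Bianchi identities, and then the equation can be solved.\footnote{Solve $\Box a_n=s_n$ in polynomials. Since $\partial^ns_n=0$, the divergence $\partial^na_n$ is harmonic. The operator $\partial_1$ maps the harmonic polynomials onto themselves, so this divergence can be removed by adding a harmonic polynomial to $a_1$. For the trace-reversed metric perturbation, do the same with the components $(1n)$, $n\neq1$, and then with $(11)$. A linearized diffeomorphism restores the normal coordinates.} Thus $\Phi_{(r)}$ is an arbitrary solution of the free equations plus a fixed polynomial in the lower orders. The free solutions are parametrized by the linearized $\psi$ and $\alpha$: the Bianchi identities fix the Young symmetries and the free equations remove the traces (see, for instance, Refs.~\cite{Torre,BCIV}). This proves the claim.

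\paragraph{Leading terms.}
To a monomial in $\psi,\alpha$ with $q$ derivatives and $n$ factors, $\nu$ of which are $\alpha$s, we assign the \emph{rank} $(q,\nu,-n)$. Ranks add under multiplication, and we order them lexicographically. Since $n\leq q+\nu$, there is no infinite decreasing sequence of ranks. The leading part $X_*$ of $X$ is the sum of its monomials of highest rank.

Let $W$ be the complex span of the components of $\psi$ and $\alpha$. We let $\partial_m$ act on the $\psi$s as in the free theory, and on the $\alpha$s as if $\mathcal{A}_m$ were the gradient of an arbitrary function. Polynomials with $n$ factors are symmetric elements of $W^{\otimes n}$, on which the derivative acts as $\pi_m=\partial^{(1)}_m+\cdots+\partial^{(n)}_m$.

On a monomial of rank $(q,\nu,-n)$, $\nabla_m$ agrees with $\pi_m$ up to terms of rank lower than $(q+1,\nu,-n)$. Indeed, the corrections are of three kinds. The terms of Eqs.~(\ref{eq:eom}) with fewer than two derivatives lower $q$. The terms of $\nabla\alpha$ linear in $f$ lower $\nu$. Commutators, derivatives of the coefficients and the two-derivative terms of the $\tau$s increase $n$ without increasing $\nu$. For the same reasons, the leading part of a symmetry $X=(\delta\gamma,\delta\mathcal{A},\delta u)$ satisfies the free equations:
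\begin{equation}
\label{eq:free}
\mathcal{E}(\pi)X_*=0\,,\qquad X_*\equiv(h_{mn},a_m,v)\,.
\end{equation}

\paragraph{Two algebraic facts.}
For $n\geq2$, the following hold in $W^{\otimes n}$:
\begin{itemize}
\item[(a)] $\pi^2$ is injective;
\item[(b)] if $\pi_{[m}a_{r]}=0$, then $a_m=\pi_m\chi$ for a unique $\chi$.
\end{itemize}

To prove (a), evaluate the $\psi$s on complex plane-wave solutions with $p^2=0$, $p\neq0$, and the $\alpha$s on $\mathcal{A}=de^{p\cdot x}$ with arbitrary $p$. Each non-zero tensor $\psi$ is irreducible under $O(d-1,\mathbb{C})$ and does not vanish on all plane waves, and different orders $r$ are separated by rescaling $p$. Hence an element of $W^{\otimes n}$ is determined by its values on $n$-tuples of plane waves. On these, $\pi$ is multiplication by $p_1+\cdots+p_n$. The complex null cone is irreducible for $d-1\geq3$, and the polarizations form a vector bundle over it. Therefore $(p_1+\cdots+p_n)^2\neq0$ on a dense set of $n$-tuples, which gives (a). The same argument shows that any single component of $\pi$ is injective for all $n\geq1$.

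To prove (b), we may assume that $a_m$ has a fixed number of derivatives. Choose a basis containing two conjugate null directions $\pm$. Write $W^{\otimes n}=W\otimes W'$ and $\pi=\partial+\pi'$ accordingly. Grade this space by the boost weight of the first factor, so that $\partial_\pm$ has grade $\pm1$ and $\pi'$ has grade 0. Let $a_-^{(j)}$ be the highest non-zero component of $a_-$. Since $\pi'_-$ and $\partial_+$ are injective, the highest components of $\pi_-a_+=\pi_+a_-$ satisfy $\pi'_-a_+^{(j+1)}=\partial_+a_-^{(j)}$, where $a_+^{(j+1)}$ is the highest component of $a_+$. But $\pi'_-$ is also injective on $(W/\partial_+W)\otimes W'$, so $a_+^{(j+1)}=\partial_+c$ for some $c$ of grade $j$. Replacing $a_m$ by $a_m-\pi_mc$ lowers the highest grade of $a_+$. At a fixed number of derivatives the grades are bounded, so after finitely many steps $a_+=0$. Then $\pi_+a_m=\pi_ma_+=0$, and $a_m=0$. Uniqueness follows from the injectivity of $\pi_+$.

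\paragraph{Lowering the rank.}
Suppose that $X_*$ has $n\geq2$. Eqs.~(\ref{eq:free}) and the Bianchi identities imply that $\pi^2$ annihilates $v$, $\pi_{[m}a_{r]}$ and the linearized Riemann tensor of $h$. By (a) all three vanish, and by (b) $a_m=\pi_m\chi$. Applied to the vanishing Riemann tensor, (b) gives
\begin{equation}
\pi_rh_{sm}-\pi_sh_{rm}=\pi_m\rho_{rs}\,,\qquad\rho_{rs}=-\rho_{sr}\,,\qquad\pi_{[m}\rho_{rs]}=0\,.
\end{equation}
It follows that $\pi_{[r}(h+\rho)_{s]m}=0$, and a second use of (b) gives $(h+\rho)_{sm}=2\pi_s\xi_m$. Thus
\begin{equation}
\label{eq:puregauge}
X_*=(2\pi_{(m}\xi_{r)},\,\pi_m\chi,\,0)\,.
\end{equation}

The same conclusion holds for $n=1$ in two cases. If $\nu=1$ and $q\geq1$, the components of $X_*$ are polynomials of degree $q+1\geq2$ in an unconstrained momentum. Facts (a) and (b) hold for polynomials, and $\xi,\chi$ have degree $q\geq1$, so they belong to $W$. If $\nu=0$ and $q\geq2$, the only scalars, vectors or symmetric 2-tensors linear in one $\psi$ are $\partial_m\partial_ru$ and, for $d=4$, $\partial_{(m}(\star f)_{r)}$. Both are of the form (\ref{eq:puregauge}).

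The parameters $\xi,\chi$ in Eq.~(\ref{eq:puregauge}) are unique, because $h$ determines $\pi_m\pi_r\xi_s$. They are therefore real, covariant and smooth in $u$, and they inherit the homogeneity of $X$. The full gauge transformation with these parameters has leading part $X_*$, so subtracting it lowers the rank of $X$. After finitely many steps, $X$ is homogeneous and has rank at most $(1,0,-1)$.

\paragraph{Terms with one derivative.}
These terms are now linear in $\nabla u$ and $f$. By covariance they occur only in $\delta\mathcal{A}^I$, where they read
\begin{equation}
a^I=c^I+c^{IJ}(u)\tilde f_J\,,\qquad c^I=c^I_A(u)\,du^A\,.
\end{equation}
The second term is present only for $d=4$. There, $\tilde f_J$ are the dual field strengths, that is, the combinations of $\star f$ and $du$ for which the two-derivative part of the vector equations is $d\tilde f_J=0$. On-shell, the two-derivative part of $da^I$ is $b^I=dc^I+dc^{IJ}\wedge\tilde f_J$, which has $n=2$. The terms of rank $(3,0,-2)$ in the linearized vector equations and in $dda^I=0$ give $\pi^mb^I_{mr}=0$ and $\pi_{[m}b^I_{rs]}=0$. Hence $\pi^2b^I=0$ and, by (a), $b^I=0$. The $c^I$ are thus closed 1-forms on the scalar manifold, and the $c^{IJ}$ are constant.

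The $\mathcal{A}^I$ have degree $0$ or $-1$ and the $\tilde f_J$ have degree 1 or 2, so homogeneity forces $c^{IJ}=0$. Since the scalar manifold is simply connected, $c^I=d\chi^I(u)$, and one more gauge transformation removes $a^I$. For $B$ we take $\chi=-\imath_\Delta c$, which is homogeneous. For $\hat A$, $\delta_\Delta\chi$ is constant, so $\chi$ is homogeneous up to a constant multiple of $\sigma$. The remaining symmetry $Y$ has no derivatives. It is homogeneous except, possibly, for $\sigma$ times a constant gauge transformation, which does not mix $\hat A$ with $B$ and is absent for the Lagrangian (\ref{eq:dual}).

\paragraph{Terms without derivatives.}
Eq.~(\ref{eq:puregauge}) excludes a leading part with $q=0$ and $n\geq2$. Covariance then leaves
\begin{equation}
\delta_Y\gamma=c(u)\gamma\,,\qquad\delta_Y\mathcal{A}^I=\mathcal{T}^I{}_J(u)\mathcal{A}^J\,,\qquad\delta_Yu=Y(u)\,.
\end{equation}
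In the linearized Einstein equations, the traceless part of $\nabla_m\nabla_nu^A$ appears only through $-\frac{d-3}{2}\nabla_m\nabla_nc$. Therefore $c$ is constant, and we set it to zero by subtracting a multiple of $\Delta$.

Now $\delta_Y\ell$ contains no derivatives of $\gamma$, and its Euler--Lagrange expressions vanish on-shell because $Y$ is a symmetry of the equations. The expression corresponding to $\gamma$ depends only on $u,\nabla u,\mathcal{A},f$, which are unconstrained, so it vanishes identically. Hence $\delta_Y\ell$ does not depend on $\gamma$. Since $\det\gamma$ is not a square, $\sqrt{|\gamma|}$ times a polynomial in $\gamma^{mn}$ can be independent of $\gamma$ only if it is zero. The potential, the scalar kinetic term and the vector kinetic term are of different orders in $\gamma^{mn}$, so they are separately invariant. What is left, $\delta_Y\ell_{\rm top}$, is an exterior polynomial in $du,\mathcal{A},f$. Its Euler--Lagrange expressions are of the same type, and so they also vanish identically.

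Finally, the terms $f\cdot(d\mathcal{T}\wedge\mathcal{A})$ in the variation of the vector kinetic term give $d\mathcal{T}=0$. The blocks of $\mathcal{T}$ that mix $\hat A$ and $B$ have degree $\pm1$ and are constant, so they vanish. This is Eq.~(\ref{eq:Y}).

\section{The weight as a horizon flux}
\label{app:flux}

Take $A=0$, vanishing momentum maps, $\phi=\phi(r)$ and
\begin{equation}
ds^2=dr^2+\varepsilon\,b(r)^2dy^2+a(r)^2ds^2_{{\rm flat},\,d-2}\,,\qquad v\equiv b\,a^{d-2}\,.
\end{equation}
The scalar equations and the equations for the Ricci tensor along $y$ and the flat directions are
\begin{equation}
\label{eq:ode}
(a^{d-2}b')'=\left(\frac{va'}{a}\right)'=-\frac{vV}{d-2}\,,\qquad(v\phi'^i)'=v\left(G^{ij}\partial_jV-\Gamma^i_{jl}\phi'^j\phi'^l\right).
\end{equation}
We impose $b=0$, $b'=a=1$ and $a'=\phi'=0$ at $r=0$, with any value of $\phi(0)$. Integrating from $r=0$ gives a fixed-point problem for $(b',a',\phi')$ near $(1,0,0)$. Its only apparently singular terms have the form
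\begin{equation}
\frac{1}{v(r)}\int_0^rv\,U\,dr=r\int_0^1\frac{v(sr)}{v(r)}\,U(sr)\,ds\,,
\end{equation}
and they are regular because $v/r$ is close to 1. After rescaling $|r|\leq r_0$ to a fixed interval, the unknowns enter the map only through terms with a factor $r_0$. The map is therefore a contraction in any given $C^j$ norm for $r_0$ small enough. This gives a smooth solution, in which, by uniqueness, $b$ is odd and $a,\phi$ are even. The fields thus extend smoothly across the surface $r=0$, on which $k=0$.

The remaining equations follow. If $\rho$ is the difference between the two sides of the equation for $R_{rr}$, the Bianchi identity gives $(v^2\rho)'=0$, and regularity gives $\rho=0$. The sources $vG_{ij}t_\Lambda{}^i\phi'^j$ of the gauge fields are constant, because the $t_\Lambda$ are Killing vectors that preserve $V$, and they vanish at $r=0$.

On this solution, the component $\sqrt{|g|}K^{ry}$ of a local charge is constant. It vanishes for $K\doteq d\eta$, since a local $\eta$ is invariant under translations of the flat directions. It therefore depends only on the equivalence class of $K$. Letting $r\to0$, we find that it equals $2w$ for $\mathbf{K}_Z[k]$ and for the form (\ref{eq:Kdual}), and that it equals $2$ for any charge of the form (\ref{eq:Komardef}). This is what was needed in II and III.

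\begin{thebibliography}{99}

\bibitem{Komar} A.~Komar, ``Covariant conservation laws in general relativity,'' Phys.\ Rev.\ \textbf{113} (1959) 934.

\bibitem{LP} S.~Liberati and C.~Pacilio, ``Smarr formula for Lovelock black holes: a Lagrangian approach,'' arXiv:1511.05446.

\bibitem{O21} T.~Ort\'{\i}n, ``Komar integrals for theories of higher order in the Riemann curvature and black-hole chemistry,'' arXiv:2104.10717.

\bibitem{MOP} D.~Mitsios, T.~Ort\'{\i}n and D.~Pere\~niguez, ``Komar integral and Smarr formula for axion-dilaton black holes versus S duality,'' arXiv:2106.07495.

\bibitem{OP} T.~Ort\'{\i}n and D.~Pere\~niguez, ``Magnetic charges and Wald entropy,'' arXiv:2207.12008.

\bibitem{OZ} T.~Ort\'{\i}n and M.~Zatti, ``A note on the Noether--Wald and generalized Komar charges,'' arXiv:2411.10420.

\bibitem{CO} J.~L.~V.~Cerdeira and T.~Ort\'{\i}n, ``On-shell Lagrangians as total derivatives and the generalized Komar charge,'' JHEP \textbf{09} (2025) 068, arXiv:2506.14024.

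\bibitem{Kastor} D.~Kastor, ``Komar integrals in higher (and lower) derivative gravity,'' arXiv:0804.1832.

\bibitem{BO} R.~Ballesteros and T.~Ort\'{\i}n, ``Generalized Komar charges and Smarr formulas for black holes and boson stars,'' arXiv:2409.08268.

\bibitem{MMO} P.~Meessen, D.~Mitsios and T.~Ort\'{\i}n, ``Black hole chemistry, the cosmological constant and the embedding tensor,'' arXiv:2203.13588.

\bibitem{BaO} G.~Barbagallo and T.~Ort\'{\i}n, ``Derivation of the Smarr formula from the Komar charge in Einstein-nonlinear electrodynamics theories and applications to regular black holes,'' arXiv:2605.02813.

\bibitem{Pacilio} C.~Pacilio, ``Scalar charge of black holes in Einstein--Maxwell-dilaton theory,'' arXiv:1806.10238.

\bibitem{BGOZ} R.~Ballesteros, C.~G\'omez-Fayr\'en, T.~Ort\'{\i}n and M.~Zatti, ``On scalar charges and black hole thermodynamics,'' arXiv:2302.11630.

\bibitem{Torre} C.~G.~Torre, ``Local cohomology in field theory (with applications to the Einstein equations),'' hep-th/9706092.

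\bibitem{IW} V.~Iyer and R.~M.~Wald, ``Some properties of Noether charge and a proposal for dynamical black hole entropy,'' Phys.\ Rev.\ D \textbf{50} (1994) 846.

\bibitem{Olver} P.~J.~Olver, \emph{Applications of Lie Groups to Differential Equations}, 2nd ed., Springer, 1993, Chapter 5.

\bibitem{Wald} R.~M.~Wald, ``On identically closed forms locally constructed from a field,'' J.\ Math.\ Phys.\ \textbf{31} (1990) 2378.

\bibitem{Anco} S.~C.~Anco, ``Conservation laws of scaling-invariant field equations,'' J.\ Phys.\ A \textbf{36} (2003) 8623.

\bibitem{Smarr} L.~Smarr, ``Mass formula for Kerr black holes,'' Phys.\ Rev.\ Lett.\ \textbf{30} (1973) 71.

\bibitem{BT} M.~Ba\~nados and S.~Theisen, ``Scale invariant hairy black holes,'' hep-th/0506025.

\bibitem{LLP} H.-S.~Liu, H.~L\"u and C.~N.~Pope, ``Generalized Smarr formula and the viscosity bound for Einstein--Maxwell-dilaton black holes,'' arXiv:1507.02294.

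\bibitem{GZ} M.~K.~Gaillard and B.~Zumino, ``Duality rotations for interacting fields,'' Nucl.\ Phys.\ B \textbf{193} (1981) 221.

\bibitem{BMG} P.~Breitenlohner, D.~Maison and G.~W.~Gibbons, ``4-dimensional black holes from Kaluza--Klein theories,'' Commun.\ Math.\ Phys.\ \textbf{120} (1988) 295.

\bibitem{AT} I.~M.~Anderson and C.~G.~Torre, ``Classification of generalized symmetries for the vacuum Einstein equations,'' gr-qc/9404030.

\bibitem{BCIV} X.~Bekaert, S.~Cnockaert, C.~Iazeolla and M.~A.~Vasiliev, ``Nonlinear higher spin theories in various dimensions,'' hep-th/0503128.

\end{thebibliography}

\end{document}
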